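\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\Rays}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\msp}{m_{\mathrm{sp}}}
\newcommand{\mgeo}{m_{\mathrm{geo}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Small indefinite damping]{Stabilization by small indefinite damping\\ in any dimension}
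\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior, as $\lambda\to0^+$, of the exponential decay rate $\gamma(\lambda)$ of
\[
U'=AU-\lambda BU,
\]
where $A$ is any skew-adjoint operator on a Hilbert space and $B$ is bounded and self-adjoint, but has no sign. Let $m$ be the least mean value of $B$ over the invariant states of the undamped equation. We prove that $\gamma(\lambda)/\lambda$ has lower limit $m$, and that it converges to $m$ outside a set of finite logarithmic measure. In general this set cannot be removed. We then turn to the wave equation with a continuous sign-changing damping on a smooth bounded domain of any dimension, whose boundary has finite order of contact with lines. We give a necessary and sufficient condition for exponential stability at all small amplitudes, together with the exact asymptotics of the rate. In this setting, this solves the small-amplitude form of a problem of Chen, Fulling, Narcowich and Sun. The eigenfunction condition of Freitas and Zuazua for the string turns out not to be sufficient in dimension $d\ge2$, and not to be necessary even when $d=1$.
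\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the damped wave equation
\begin{equation}\label{W}\tag{W$_\lambda$}
\partial_t^2u-\Delta u+2\lambda a(x)\,\partial_tu=0\quad\hbox{in $(0,+\infty)\times\Omega$},\qquad u=0\quad\hbox{on $(0,+\infty)\times\partial\Omega$},
\end{equation}
where $\Omega\subset\R^d$ is a bounded open set and $a\in L^\infty(\Omega)$ is a real function which may change sign. The region $\{a<0\}$ feeds energy into the wave, so the energy is not monotone. The problem is to find the coefficients $a$ for which \eqref{W} is exponentially stable for every small $\lambda>0$. For the string, Freitas and Zuazua \cite{FZ} showed that a coefficient of bounded variation has this property if
\begin{equation}\label{FZ}\tag{FZ}
\msp(a):=\inf\Big\{\int_\Omega a|\phi|^2dx\ :\ \phi\hbox{ Dirichlet eigenfunction},\ \|\phi\|_{L^2}=1\Big\}>0 .
\end{equation}
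To our knowledge, no characterization was available for $d\ge2$.

We regard \eqref{W} as an instance of the equation
\begin{equation}\label{E}\tag{E$_\lambda$}
U'=AU-\lambda BU
\end{equation}
on a complex Hilbert space $X\ne\{0\}$, with $A$ skew-adjoint and $B$ bounded and self-adjoint. The role of the usual hypothesis $B\ge0$ is played by the averaged condition
\begin{equation}\label{B}\tag{B}
\rho(B)>0\qquad\hbox{for all $\rho\in\Mis$},
\end{equation}
where $\Mis$ is the set of \emph{closed states} of $A$. These are the positive normalized functionals on the bounded operators which annihilate time derivatives along the undamped evolution, see Section \ref{sec states}. We prove that \eqref{B} holds exactly when \eqref{E} decays at a rate proportional to $\lambda$ for all small $\lambda$. For waves on smooth domains we also resolve the borderline case, and so obtain a complete criterion.

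Condition \eqref{B}, and the way we exploit it, come from the work of Davini, Ni, Yan and Zavidovique \cite{DNYZ} on the Hamilton--Jacobi equation $\lambda a(x)u+H(x,D_xu)=c_0$. They replace the sign condition on $a$ by the positivity of its integral against every Mather measure, a hypothesis introduced in \cite{CFZZ}. They then show that the total discounted length of a nearly optimal curve is $O(1/\lambda)$: otherwise, weighted occupation measures would accumulate on a Mather measure violating the hypothesis. In our setting the energy of a solution takes the place of the discount weight, and closed states take the place of Mather measures. The converse statement needs a different tool, and we obtain it by making $\lambda$ complex.

\subsection*{History of the problem}
In 1991, Chen, Fulling, Narcowich and Sun \cite{CFNS} conjectured that the string remains exponentially stable under a sign-changing damping which is positive on eigenfunctions. Freitas \cite{F} disproved this by showing that a sign-changing damping of large amplitude creates unbounded solutions; see \cite{FK} for unbounded domains. What remained was the question for small amplitudes. Its affirmative answer for the string \cite{FZ} was extended by Benaddi and Rao \cite{BR} to equations with a potential. Both works rely on one-dimensional spectral asymptotics.

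The abstract problem \eqref{E} was taken up by Liu, Liu and Rao \cite{LLR}. They gave sufficient conditions for stability when $A$ has compact resolvent and separated eigenvalues. For waves in higher dimension, the known sufficient conditions treat the damping as a perturbation of a nonnegative one, see for instance \cite{LRZ,J,MR}.

For fixed $\lambda$, the contribution of high frequencies to the decay rate is governed by the averages of $a$ along rays. This goes back to Rauch and Taylor \cite{RT}, and was developed by Koch and Tataru \cite{KT}, Lebeau \cite{L} and Sj\"ostrand \cite{S}. The remaining contribution is that of the eigenvalues of a non-self-adjoint operator, and the difficulty is to control all of them at once as $\lambda\to0^+$.

Two results on observability are close to ours. Wave packet criteria for $B\ge0$ appear in \cite{CFNS,RTTT}. Humbert, Privat and Tr\'elat \cite{HPT} identified the large-time observability constant of a closed manifold as the minimum of a spectral quantity and a geometric one. The same minimum appears in Theorem \ref{thm smooth} below.

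\subsection*{Presentation of the results}
Set $S_\lambda(t):=e^{t(A-\lambda B)}$ and
\[
\gamma(\lambda):=-\lim_{t\to+\infty}\frac1t\log\|S_\lambda(t)\| .
\]
Equation \eqref{E} is exponentially stable if and only if $\gamma(\lambda)>0$, and it has exponentially growing solutions if $\gamma(\lambda)<0$. Let $X(\tau,\delta)$ be the spectral subspace of the self-adjoint operator $-iA$ for the interval $[\tau-\delta,\tau+\delta]$, and define
\[
m_\delta(B):=\inf\big\{\langle Bv,v\rangle\,:\,\tau\in\R,\ v\in X(\tau,\delta),\ \|v\|=1\big\},\qquad m(B):=\lim_{\delta\to0^+}m_\delta(B).
\]
The limit exists by monotonicity. We will see that $m(B)=\min_{\rho\in\Mis}\rho(B)$, so that \eqref{B} means $m(B)>0$. The \emph{logarithmic measure} of a set $\mathcal E\subset(0,+\infty)$ is $\int_{\mathcal E}d\lambda/\lambda$.

Section \ref{sec general} is devoted to the abstract equation. Nothing is assumed about the spectrum of $A$. Quantitative versions of the next statement are given in Theorems \ref{thm lower} and \ref{thm upper}.

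\begin{mainthm}\label{main1}
There is a set $\mathcal E$ of finite logarithmic measure such that
\[
\liminf_{\lambda\to0^+}\frac{\gamma(\lambda)}{\lambda}=\lim_{\lambda\to0^+,\ \lambda\notin\mathcal E}\frac{\gamma(\lambda)}{\lambda}=m(B).
\]
If $m(B)>0$, then \eqref{E} is exponentially stable for all small $\lambda>0$. If $m(B)<0$, then $\gamma(\lambda)<0$ for all $\lambda>0$ outside a set of finite logarithmic measure.
\end{mainthm}

In finite dimension this is first order perturbation theory, and no exceptional set is needed. In infinite dimension, stability and instability can alternate infinitely often as $\lambda\to0^+$.

\begin{mainthm}\label{main2}
There exist $A$, $B$ and a sequence $\lambda_n\to0^+$ such that $m(B)\le-1/4$ and $\gamma(\lambda_n)\ge\lambda_n/4$ for all $n$.
\end{mainthm}

Section \ref{sec wave} concerns \eqref{W}, with $\gamma(\lambda)$ measured in the norm of $H^1_0\times L^2$. Let $\omega_1^2\le\omega_2^2\le\cdots$, with $\omega_j>0$, be the Dirichlet eigenvalues of $\Omega$, and let $(\phi_j)_j$ be an orthonormal basis of corresponding eigenfunctions. In \eqref{FZ}, eigenfunctions have to be replaced by narrow packets of them.

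\begin{mainthm}\label{main3}
Let $\Omega\subset\R^d$ be any bounded open set and let $a\in L^\infty(\Omega)$. The conclusions of Theorem \ref{main1} hold for \eqref{W}, with $m(B)$ equal to
\[
m(a):=\lim_{\delta\to0^+}\inf\Big\{\int_\Omega a|\phi|^2dx\ :\ \tau\in\R,\ \phi\in\operatorname{span}\{\phi_j:|\omega_j-\tau|\le\delta\},\ \|\phi\|_{L^2}=1\Big\}.
\]
For every $d\ge2$ there are $\Omega$ and a smooth function $a$ such that $\msp(a)=1$, and yet $\gamma(\lambda)\le-\lambda$ for every $\lambda>0$.
\end{mainthm}

For the complete criterion we make the standard assumption of geometric optics:
\begin{itemize}
\item[\textbf{(R)}] $\Omega$ is bounded and connected, $\partial\Omega$ is of class $C^\infty$ and has no contact of infinite order with a straight line, and $a\in C(\overline\Omega)$.
\end{itemize}
Let $\Rays$ be the set of generalized rays of $\Omega$, see Section \ref{sec rays}, and set
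\[
\mgeo(a):=\lim_{T\to+\infty}\ \min_{x(\cdot)\in\Rays}\frac1T\int_0^Ta\big(x(t)\big)\,dt .
\]
Let $E_j(s)=\omega_j^2+\sum_{k\ge1}c_{j,k}s^k$ be the analytic eigenvalue branches of the self-adjoint operators $-\Delta+sa$, see Section \ref{sec branches}. Denote by $k_j$ the least odd $k$ such that $c_{j,k}\ne0$, and put
\[
r_j:=(-1)^{(k_j-1)/2}\,(2\omega_j)^{k_j-1}\,c_{j,k_j},
\]
with $r_j:=0$ if $E_j$ is even. For a simple eigenvalue, $r_j$ is just $\int_\Omega a|\phi_j|^2dx$ unless this integral vanishes.

\begin{mainthm}\label{main4}
Under assumption {\rm (R)}, the following are equivalent:
\begin{itemize}
\item[\em (i)] \eqref{W} is exponentially stable for all small $\lambda>0$;
\item[\em (ii)] \eqref{W} is exponentially stable along some sequence $\lambda_n\to0^+$;
\item[\em (iii)] $\mgeo(a)>0$, and $r_j>0$ for every $j$.
\end{itemize}
In this case $\gamma(\lambda)\sim r\lambda^k$ as $\lambda\to0^+$, for some $r>0$ and some odd integer $k$.
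\end{mainthm}

The values of $r$ and $k$ are given in Theorem \ref{thm smooth}. Example \ref{ex cubic} exhibits a string with $k=3$, which is therefore stabilized although \eqref{FZ} fails.

Without (R), Theorem \ref{main3} still characterizes decay at a rate proportional to $\lambda$. In that generality we do not decide stability when $m(a)=0$, and we do not know whether the exceptional set is really needed for a scalar wave equation.

\numberwithin{equation}{section}

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Inner products are linear in the first argument. The algebra of bounded operators on $X$ is denoted by $\LL(X)$. Integrals of operators are taken in the strong sense.
\item For $z\in\C$ we write $S_z(t):=e^{t(A-zB)}$. By the Dyson expansion, $z\mapsto S_z(t)$ is entire, and its derivative at $z=0$ is $-\int_0^te^{(t-s)A}Be^{sA}ds$. If $B\ge0$, $\re z\ge0$ and $t\ge0$, then $\|S_z(t)\|\le1$.
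\item By submultiplicativity, $\gamma(\lambda)=\sup_{t>0}\big(-t^{-1}\log\|S_\lambda(t)\|\big)$. Hence $\gamma$ is lower semicontinuous, and in particular measurable. It satisfies $|\gamma(\lambda)|\le\lambda\|B\|$.
\item Replacing $B$ by $B+cI$, with $c\in\R$, adds $c$ to both $m(B)$ and $\gamma(\lambda)/\lambda$.
\item A unit vector $v\in X(\tau,\delta)$ belongs to $D(A)$ and satisfies
\begin{equation}\label{packet}
\|(A-i\tau)v\|\le\delta,\qquad\|e^{tA}v-e^{i\tau t}v\|\le\delta|t|.
\end{equation}
\end{itemize}

\subsection{Closed states and wave packets}\label{sec states}
A \emph{state} is a linear functional $\rho$ on $\LL(X)$ such that $\rho(I)=1$ and $\rho(C)\ge0$ whenever $C\ge0$. States have norm one and form a weak-$*$ compact set. Every sequence of states therefore has a cluster point.

\begin{definition}
An operator $C\in\LL(X)$ is \emph{differentiable} if there is $\partial C\in\LL(X)$ such that
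\[
\langle CAv,w\rangle+\langle Cv,Aw\rangle=\langle(\partial C)v,w\rangle\qquad\hbox{for all $v,w\in D(A)$}.
\]
A state $\rho$ is \emph{closed} if $\rho(\partial C)=0$ for every differentiable $C$. The set of closed states is denoted by $\Mis$.
\end{definition}

This mimics the condition $\int D_xf(v)\,d\tilde\mu=0$ which defines closed measures in Aubry--Mather theory. If $C$ is differentiable and $U(t)=S_\lambda(t)v$ with $\lambda\ge0$, then
\begin{equation}\label{balance}
\langle CU(t),U(t)\rangle-\langle Cv,v\rangle=\int_0^t\big\langle\big(\partial C-\lambda(CB+BC)\big)U(s),U(s)\big\rangle\,ds .
\end{equation}
This follows by differentiation when $v\in D(A)$, and by density for every $v\in X$.

The next proposition relates closed states to wave packets. The Plancherel argument in its proof is familiar from observability theory, cf.\ \cite{BZ}.

\begin{proposition}\label{prop m}
We have $m(B)=\min_{\rho\in\Mis}\rho(B)$. Moreover, if $v_n\in D(A)$ are unit vectors such that $\|(A-i\tau_n)v_n\|\to0$ for some $\tau_n\in\R$, then $\liminf_n\langle Bv_n,v_n\rangle\ge m(B)$.
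\end{proposition}

\begin{proof}
For $p\in L^1(\R)$ set $B_p:=\int_\R p(t)\,e^{-tA}Be^{tA}dt$, so that $\|B_p\|\le\|B\|\,\|p\|_{L^1}$. We first show that
\begin{equation}\label{invariance}
\rho(B_p)=\rho(B)\qquad\hbox{for every $\rho\in\Mis$ and every probability density $p$.}
\end{equation}
By density we may assume that $p$ has compact support. Then so does the function $q(t):=\mathbf 1_{\{t>0\}}-\int_{-\infty}^tp$. For $v,w\in D(A)$ the function $f(t):=\langle Be^{tA}v,e^{tA}w\rangle$ is of class $C^1$, and
\[
\langle B_qAv,w\rangle+\langle B_qv,Aw\rangle=\int_\R qf'\,dt=\int_\R pf\,dt-f(0).
\]
Thus $\partial B_q=B_p-B$, and \eqref{invariance} follows.

Fix $\delta>0$ and a Schwartz function $\chi$ with $\|\chi\|_{L^2}=1$ whose Fourier transform is supported in $[-\delta,\delta]$. For $v\in X$, the Fourier transform of $F(t):=\chi(t)e^{tA}v$ is $\widehat F(\tau)=\widehat\chi(\tau+iA)v$, which lies in $X(\tau,\delta)$. By Plancherel's theorem,
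\[
\langle B_{|\chi|^2}v,v\rangle=\frac1{2\pi}\int_\R\langle B\widehat F,\widehat F\rangle\,d\tau\ge\frac{m_\delta(B)}{2\pi}\int_\R\|\widehat F\|^2d\tau=m_\delta(B)\|v\|^2 .
\]
In view of \eqref{invariance}, every $\rho\in\Mis$ satisfies $\rho(B)\ge m_\delta(B)$. Letting $\delta\to0^+$, we get $\rho(B)\ge m(B)$.

Now let $(v_n)_n$ be as in the statement, and pass to a subsequence along which $\langle Bv_n,v_n\rangle$ tends to its lower limit $\ell$. With $h_n:=(A-i\tau_n)v_n$ we have, for every differentiable $C$,
\[
\langle(\partial C)v_n,v_n\rangle=\langle Ch_n,v_n\rangle+\langle Cv_n,h_n\rangle\to0 .
\]
So any cluster point $\rho$ of the states $C\mapsto\langle Cv_n,v_n\rangle$ is closed, and $\ell=\rho(B)\ge m(B)$. By \eqref{packet} and the definition of $m(B)$, there is such a sequence with $\ell=m(B)$. Hence the minimum is attained and equals $m(B)$.
\end{proof}

\subsection{Waves and rays}\label{sec rays}
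Equation \eqref{W} takes the form \eqref{E} on $X=H^1_0(\Omega)\times L^2(\Omega)$, with
\[
\|(u_0,u_1)\|^2=\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2,\qquad A(u_0,u_1)=(u_1,\Delta u_0),\qquad B(u_0,u_1)=(0,2au_1).
\]
Since $\Omega$ is bounded, $A$ has a compact inverse. Let $\Lambda:=(-\Delta)^{1/2}$ and $w_\pm:=(u_1\pm i\Lambda u_0)/\sqrt2$. The map $v=(u_0,u_1)\mapsto(w_+,w_-)$ is unitary from $X$ onto $L^2\times L^2$. In these coordinates,
\begin{equation}\label{half waves}
A=\operatorname{diag}(i\Lambda,-i\Lambda),\qquad\langle Bv,v\rangle=\int_\Omega a\,|w_++w_-|^2dx .
\end{equation}

Assume now (R). The generalized bicharacteristics of Melrose and Sj\"ostrand \cite{MS} then define a continuous flow on a compact phase space. A \emph{ray} is the spatial projection $x:\R\to\overline\Omega$ of an orbit, parametrized by time. It travels along straight lines at unit speed, reflects at transversal encounters with $\partial\Omega$, and may glide along $\partial\Omega$. The set $\Rays$ of rays is compact for local uniform convergence and invariant under time shifts. The limit defining $\mgeo(a)$ thus exists by superadditivity.

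We use one result from microlocal analysis, and it concerns the undamped equation only.

\begin{theorem}[\cite{L,BG,BL}]\label{thm propagation}
Let $\Omega$ be as in {\rm (R)}.
\begin{itemize}
\item[\em (i)] Let $v_n\in X$ be unit vectors converging weakly to $0$, and write $e^{tA}v_n=(u_n,\partial_tu_n)$. There is a probability measure $\mu$ on $\Rays$ such that, along a subsequence,
\[
2\int_0^T\!\!\int_\Omega\psi\,|\partial_tu_n|^2dx\,dt\longrightarrow\int_\Rays\int_0^T\psi\big(t,x(t)\big)\,dt\,d\mu
\]
for all $T>0$ and all $\psi\in C([0,T]\times\overline\Omega)$.
\item[\em (ii)] Every Dirac mass on $\Rays$ is obtained from such a sequence.
\end{itemize}
\end{theorem}

Item (i) is the invariance of microlocal defect measures under the generalized flow, projected on the variables $(t,x)$. The factor $2$ accounts for the equipartition of energy. Item (ii) is the existence of waves concentrating on a given ray. When $d=1$, both follow from d'Alembert's formula, and $\mgeo(a)$ is the mean value of $a$.

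\subsection{Eigenvalue branches}\label{sec branches}
We recall Rellich's theorem, see \cite[Chapters II and VII]{K}. Let $\omega^2$ be a Dirichlet eigenvalue of multiplicity $N$. For small $s\in\C$, the spectrum of $-\Delta+sa$ near $\omega^2$ is given by $N$ holomorphic functions of $s$, which are real for real $s$. Their derivatives at $0$ are the eigenvalues of the form $\int_\Omega a|\phi|^2dx$ restricted to the eigenspace.

These functions are the branches $E_j$ of the introduction. We choose the basis $(\phi_j)_j$ so that it diagonalizes the above form on each eigenspace. Then
\begin{equation}\label{cj1}
c_{j,1}=\int_\Omega a|\phi_j|^2dx,\qquad\msp(a)=\inf_jc_{j,1}.
\end{equation}

\section{General stability/instability results}\label{sec general}

Throughout this section $A$ is an arbitrary skew-adjoint operator, and $B$ is bounded and self-adjoint. Theorem \ref{main1} will follow from two estimates in opposite directions.

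\begin{theorem}\label{thm lower}
For every $m'<m(B)$ there are $\lambda_0>0$ and $M\ge1$ such that
\[
\|S_\lambda(t)\|\le Me^{-\lambda m't}\qquad\hbox{for all $\lambda\in(0,\lambda_0)$ and $t\ge0$.}
\]
\end{theorem}

\begin{theorem}\label{thm upper}
Let $b_-$ be the minimum of the spectrum of $B$. Then
\[
\int_0^{+\infty}\Big(\frac{\gamma(\lambda)}{\lambda}-m(B)\Big)^+\,\frac{d\lambda}{\lambda}\le m(B)-b_- .
\]
\end{theorem}

We begin with Theorem \ref{thm lower}. The notation and the next two lemmas are transposed from \cite[Section 3.1]{DNYZ}. For $\lambda\ge0$, $t>0$ and a unit vector $v$, set
\[
\alpha(\lambda,v,t):=\int_0^t\|S_\lambda(s)v\|^2ds,\qquad\beta(\lambda,v,t):=\|S_\lambda(t)v\|^2,
\]
and define the \emph{occupation state}
\[
\rho_{\lambda,v,t}(C):=\frac1{\alpha(\lambda,v,t)}\int_0^t\langle CS_\lambda(s)v,S_\lambda(s)v\rangle\,ds,\qquad C\in\LL(X).
\]
Omitting the arguments of $\alpha$ and $\beta$, identity \eqref{balance} with $C=I$ reads
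\begin{equation}\label{alpha beta}
\beta=1-2\lambda\alpha\,\rho_{\lambda,v,t}(B),\qquad\hbox{whence}\qquad\beta\le1+2\|B\|\lambda\alpha .
\end{equation}

\begin{lemma}\label{lem closed}
Assume that $\lambda_n\to0$ and $\alpha(\lambda_n,v_n,t_n)\to+\infty$. Then every cluster point of the states $\rho_{\lambda_n,v_n,t_n}$ is closed.
\end{lemma}

\begin{proof}
Let $C$ be differentiable. We divide \eqref{balance} by $\alpha$ and use \eqref{alpha beta} to get
\[
|\rho_{\lambda,v,t}(\partial C)|\le\Big(\frac{1+\beta}{\alpha}+2\lambda\|B\|\Big)\|C\|\le\Big(\frac2\alpha+4\lambda\|B\|\Big)\|C\| .
\]
The right-hand side tends to $0$ along the sequence.
\end{proof}

\begin{lemma}\label{lem key}
Assume \eqref{B}. There are $\lambda_0>0$ and $K>0$ such that $\lambda\,\alpha(\lambda,v,t)\le K$ for all $\lambda\in(0,\lambda_0)$, all unit vectors $v$ and all $t>0$.
\end{lemma}

\begin{proof}
If not, there are $\lambda_n\to0^+$, unit vectors $v_n$ and times $t_n$ such that $\lambda_n\alpha_n\to+\infty$, where $\alpha_n:=\alpha(\lambda_n,v_n,t_n)$. In particular $\alpha_n\to+\infty$. Let $\rho$ be a cluster point of the states $\rho_n:=\rho_{\lambda_n,v_n,t_n}$. It is closed by Lemma \ref{lem closed}. Since $\beta\ge0$, the identity in \eqref{alpha beta} gives
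\[
\rho_n(B)\le\frac1{2\lambda_n\alpha_n}\to0 .
\]
Hence $\rho(B)\le0$, contrary to \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lower}]
By Proposition \ref{prop m}, the operator $B-m'I$ satisfies \eqref{B}. The corresponding semigroup is $e^{\lambda m't}S_\lambda(t)$. Lemma \ref{lem key} and \eqref{alpha beta}, applied to this operator, yield
\[
e^{2\lambda m't}\|S_\lambda(t)\|^2\le1+2K\|B-m'I\|\qquad\hbox{for all $\lambda\in(0,\lambda_0)$ and $t\ge0$.}\qedhere
\]
\end{proof}

\begin{remark}
Let $O_T:=\inf_{\|v\|=1}\int_0^T\langle Be^{tA}v,e^{tA}v\rangle\,dt$. By \eqref{packet}, $O_T/T\le m(B)$. Lemma \ref{lem closed} with $\lambda_n=0$ and Proposition \ref{prop m} give $\liminf_{T\to+\infty}O_T/T\ge m(B)$. So $m(B)=\lim_{T\to+\infty}O_T/T$. When $B\ge0$, Theorem \ref{main1} thus identifies the slope of the decay rate at $\lambda=0$, off the exceptional set, with the large-time observability constant.
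\end{remark}

We move on to Theorem \ref{thm upper}. Testing $S_\lambda(t)$ on a wave packet gives information for times of order $1/\lambda$, whereas $\gamma(\lambda)$ depends on much longer times. To bridge the gap we use that $\log|\langle S_z(t)v,w\rangle|$ is subharmonic in $z$. Bounding growth rates from below by subharmonicity is an idea of Herman \cite{H}. The following lemma is an integral version, adapted to our needs, of classical results on the angular derivative, in the spirit of Ahlfors and Heins \cite{AH}.

\begin{lemma}\label{lem half plane}
Let $f$ be an entire function such that $f(0)=1$ and $|f(z)|\le1$ for $\re z\ge0$. Set $D:=-\re f'(0)$. Then
\[
\int_0^{+\infty}\Big(\frac{-\log|f(x)|}{x}-D\Big)^+\,\frac{dx}{x}\le D .
\]
\end{lemma}

\begin{proof}
Let $(\zeta_j)_j$ be the zeros of $f$ in $\{\re z>0\}$, repeated according to multiplicity, and set $\xi_j:=\re\zeta_j$. We use the Riesz factorization of bounded holomorphic functions and the Herglotz representation of nonnegative harmonic functions \cite[Chapters I and II]{G}. They provide $c\ge0$ and a nonnegative measure $\sigma$ on $\R$ such that, for $x>0$,
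\begin{equation}\label{factorization}
\frac{-\log|f(x)|}{x}=c+\int_\R\frac{d\sigma(y)}{x^2+y^2}+\sum_j\frac{G_j(x)}{x},
\end{equation}
where
\[
G_j(x):=\log\Big|\frac{x+\overline{\zeta_j}}{x-\zeta_j}\Big|=\artanh\frac{2x\xi_j}{x^2+|\zeta_j|^2}\ge0 .
\]
As $x\to0^+$, the left-hand side of \eqref{factorization} tends to $D$, and $G_j(x)/x$ tends to $D_j:=2\xi_j/|\zeta_j|^2$. By Fatou's lemma,
\begin{equation}\label{mass}
c+\int_\R\frac{d\sigma(y)}{y^2}+\sum_jD_j\le D .
\end{equation}
The function $\artanh$ is convex on $[0,1)$ and vanishes at $0$, and $\xi_j\le|\zeta_j|$. With $s:=x/|\zeta_j|$ we obtain
\[
\frac{G_j(x)}{x}\le\frac{\xi_j}{|\zeta_j|\,x}\artanh\frac{2s}{1+s^2}=D_j\,h(s),\qquad\hbox{where}\quad h(s):=\frac1{2s}\log\Big|\frac{1+s}{1-s}\Big| .
\]
Together with \eqref{factorization} and \eqref{mass}, this gives
\begin{equation}\label{excess}
\Big(\frac{-\log|f(x)|}{x}-D\Big)^+\le\sum_jD_j\,\Big(h\big(x/|\zeta_j|\big)-1\Big)^+ .
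\end{equation}
Now $h(s)=\sum_{n\ge0}s^{2n}/(2n+1)$ for $s<1$, and $h(s)=\sum_{n\ge0}s^{-2n-2}/(2n+1)$ for $s>1$. Therefore
\begin{align*}
\int_0^{+\infty}(h-1)^+\frac{ds}{s}&\le\int_0^1(h-1)\frac{ds}{s}+\int_1^{+\infty}h\,\frac{ds}{s}\\
&=\sum_{n\ge1}\frac1{2n(2n+1)}+\sum_{n\ge0}\frac1{(2n+1)(2n+2)}=1 .
\end{align*}
We integrate \eqref{excess} against the dilation invariant measure $dx/x$ and conclude by \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm upper}]
After adding a multiple of the identity to $B$, we may assume that $b_-=0$. Choose unit vectors $v_n\in X(\tau_n,n^{-2})$ with $\langle Bv_n,v_n\rangle\to m(B)$, and set
\[
f_n(z):=\langle S_z(n)v_n,e^{nA}v_n\rangle,\qquad m_n:=\frac1n\int_0^n\langle Be^{sA}v_n,e^{sA}v_n\rangle\,ds .
\]
By \eqref{packet}, $|m_n-\langle Bv_n,v_n\rangle|\le2\|B\|/n$, so $m_n\to m(B)$. The function $f_n$ is entire, with $f_n(0)=1$ and $f_n'(0)=-nm_n$. Since $B\ge0$, we have $|f_n(z)|\le\|S_z(n)\|\le1$ for $\re z\ge0$. We apply Lemma \ref{lem half plane} to $f_n$, use that $-\log\|S_\lambda(n)\|\le-\log|f_n(\lambda)|$, and divide by $n$:
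\[
\int_0^{+\infty}\Big(\frac{-\log\|S_\lambda(n)\|}{n\lambda}-m_n\Big)^+\,\frac{d\lambda}{\lambda}\le m_n .
\]
For each $\lambda>0$ the integrand converges to $(\gamma(\lambda)/\lambda-m(B))^+$. Fatou's lemma ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{thm lower} gives $\liminf_{\lambda\to0^+}\gamma(\lambda)/\lambda\ge m(B)$, and with it the assertion about $m(B)>0$. By Theorem \ref{thm upper}, each set
\[
\mathcal E_k:=\{\lambda>0\,:\,\gamma(\lambda)/\lambda>m(B)+1/k\},\qquad k\ge1,
\]
has finite logarithmic measure. Choose $\eps_k>0$ so that $\mathcal E_k\cap(0,\eps_k)$ has logarithmic measure at most $2^{-k}$, and let $\mathcal E$ be the union of these sets. Then $\mathcal E$ has finite logarithmic measure, so its complement accumulates at $0$. Along this complement the upper limit of $\gamma(\lambda)/\lambda$ is at most $m(B)$. Both equalities follow. Finally, if $m(B)<0$, then $\{\lambda>0:\gamma(\lambda)\ge0\}\subset\mathcal E_k$ for $k$ large.
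\end{proof}

We close the section with the construction behind Theorem \ref{main2}. We take $X=L^2(\R;\C^2)$ and $A=-\partial_x$, and we let $B$ be the multiplication by a bounded function $b$ with values in the real symmetric matrices. If $Y_\lambda(x,x_0)$ is the fundamental matrix of $y'=-\lambda b(x)y$, then
\begin{equation}\label{transport}
\big(S_\lambda(t)v\big)(x)=Y_\lambda(x,x-t)\,v(x-t).
\end{equation}
We will suppress the growth of $Y_\lambda$ by rare rotations of the expanding direction, a mechanism due to Ma\~n\'e and Bochi, see \cite{Bo}.

A \emph{word} is a piecewise constant map $w$ from an interval $[0,\ell)$ to the real symmetric $2\times2$ matrices with trace $0$ and norm $1$. We write $\overline w$ for its mean value. We write $Y_\lambda[w]\in SL_2(\R)$ for the fundamental matrix of $y'=-\lambda wy$ from $0$ to $\ell$. If $N$ is a matrix or a word, we set $N^{(\theta)}:=R_\theta NR_{-\theta}$, where $R_\theta$ is the rotation of angle $\theta$. Note that $Y_\lambda[w^{(\theta)}]=Y_\lambda[w]^{(\theta)}$.

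\begin{lemma}\label{lem word}
Let $w$ be a word with $\overline w\ne0$, and let $\eps>0$. There are $\lambda\in(0,\eps)$ and a word $W$ such that
\[
Y_\lambda[W]=-I\qquad\hbox{and}\qquad\|\overline W-\overline w\|\le\eps .
\]
The word $W$ is a concatenation of at least two words of the form $w^{(\theta)}$, the first of which is $w$.
\end{lemma}

\begin{proof}
As $\lambda\to0^+$, the real matrix $(Y_\lambda[w]-I)/\lambda$ tends to $-\ell\,\overline w$, which is symmetric and has two eigenvalues of opposite signs. Hence, for small $\lambda$, the eigenvalues of $Y:=Y_\lambda[w]$ are $\kappa>1$ and $1/\kappa$. The spectral projection $Q$ for $\kappa$ tends, as $\lambda\to0^+$, to an orthogonal projection $P$ of rank one. Since
\[
\tr\big(P^{(2\theta)}P^{(\theta)}P\big)=\cos^2\theta\,\cos2\theta ,
\]
we can fix $\lambda\in(0,\eps)$ such that $\tr\big(Q^{(2\pi/3)}Q^{(\pi/3)}Q\big)<0$. For positive integers $k,l$ let
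\[
F(\theta):=\tr\big((Y^l)^{(2\theta)}\,(Y^l)^{(\theta)}\,Y^k\big).
\]
We have $F(0)>0$. Since $\kappa^{-n}Y^n\to Q$, we also have $F(\pi/3)<0$ when $k$ and $l$ are large. Fix such $k,l$ with $4l\le\eps k$, and then $\theta$ with $F(\theta)=0$.

Let $W_0$ consist of $k$ copies of $w$, followed by $l$ copies of $w^{(\theta)}$ and $l$ copies of $w^{(2\theta)}$. The matrix $Y_\lambda[W_0]$ has trace $0$ and determinant $1$, so its square is $-I$. We let $W$ consist of two copies of $W_0$. Then $Y_\lambda[W]=-I$ and $\|\overline W-\overline w\|\le4l/(k+2l)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $w_0:=\operatorname{diag}(1,-1)$ on $[0,1)$. For $n\ge1$, let $\lambda_n$ and $w_n$ be given by Lemma \ref{lem word} with $w=w_{n-1}$ and $\eps=2^{-n-1}$. At each step $\|\overline w_n-\overline w_0\|\le1/2$, so $\overline w_n\ne0$ and the induction goes on. The lengths $\ell_n$ of the words $w_n$ tend to $+\infty$, and each word extends the previous one. Let $b_0$ be equal to $w_n$ on $[0,\ell_n)$ for every $n$, and to $0$ on $(-\infty,0)$. We set $b:=b_0+\frac14I$.

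Fix $n$. On each block $[i\ell_n,(i+1)\ell_n)$, with $i\ge0$, the function $b_0$ is a translate of some $w_n^{(\theta)}$. The fundamental matrix of $y'=-\lambda_nb_0y$ across such a block is therefore $-I$. Any interval splits into a subset of $(-\infty,0)$, some complete blocks, and at most two incomplete ones. By \eqref{transport},
\[
\|S_{\lambda_n}(t)\|\le e^{2\lambda_n\ell_n}e^{-\lambda_nt/4}\qquad\hbox{for all $t\ge0$},
\]
so $\gamma(\lambda_n)\ge\lambda_n/4$.

Next, let $e_2:=(0,1)$, $\chi_n(x):=\big(1-\operatorname{dist}(x,[0,\ell_n])\big)^+$ and $v_n:=\chi_ne_2/\|\chi_n\|_{L^2}$. Then $\|Av_n\|\to0$ and
\[
\langle Bv_n,v_n\rangle=\langle\overline w_ne_2,e_2\rangle+\tfrac14+o(1)\le-\tfrac14+o(1).
\]
Proposition \ref{prop m} gives $m(B)\le-1/4$.
\end{proof}

\section{The wave case}\label{sec wave}

From now on $X$, $A$ and $B$ are those of Section \ref{sec rays}. Section \ref{sec rough} requires no regularity and contains the proof of Theorem \ref{main3}. In Section \ref{sec smooth} we assume (R) and prove Theorem \ref{main4}.

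\subsection{Bounded dampings on arbitrary domains}\label{sec rough}
We need a lower bound for the semigroup which is valid for every $\lambda$. It is the usual construction of geometric optics, cf.\ \cite{RT,L}, in a form which requires neither sign nor smoothness of $a$.

\begin{lemma}\label{lem concentration}
Let $T>0$ and let $b\in C([0,T])$ be real. Let $v_n\in X$ be unit vectors converging weakly to $0$, write $e^{tA}v_n=(u_n,\partial_tu_n)$, and assume that
\[
\int_0^T\!\!\int_\Omega|a(x)-b(t)|^2|\partial_tu_n|^2dx\,dt\to0 .
\]
Then $\|S_\lambda(T)\|\ge\exp\big(-\lambda\int_0^Tb\,dt\big)$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Set $U_n(s):=e^{sA}v_n$ and $q(s):=\exp\big(-\lambda\int_0^sb\,dt\big)$. Duhamel's formula gives
\begin{equation}\label{duhamel}
q(T)U_n(T)-S_\lambda(T)v_n=\lambda\int_0^Tq(s)\,S_\lambda(T-s)\big(B-b(s)\big)U_n(s)\,ds .
\end{equation}
With $J(u_0,u_1):=(-u_0,u_1)$ we have
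\[
(B-b)U_n=\big(0,2(a-b)\partial_tu_n\big)+b\,JU_n .
\]
By hypothesis, the first term tends to $0$ in $L^2(0,T;X)$.

For the second term we use that $JA=-AJ$. The function $Z_n(s):=A^{-1}JU_n(s)=e^{-sA}A^{-1}Jv_n$ is of class $C^1$, takes values in $D(A)$, and satisfies $AZ_n=-Z_n'=JU_n$. It tends to $0$ uniformly in $s$, because $A^{-1}$ is compact. From
\[
\frac{d}{ds}\big(S_\lambda(T-s)Z_n(s)\big)=S_\lambda(T-s)\big(\lambda BZ_n(s)-2JU_n(s)\big)
\]
we deduce that the integral of $S_\lambda(T-s)JU_n(s)$ over any subinterval of $[0,T]$ tends to $0$. These integrands are uniformly bounded. Approximating $qb$ uniformly by step functions, we see that the second term also contributes $o(1)$ to \eqref{duhamel}. Hence $\|S_\lambda(T)v_n\|\to q(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\delta<\omega_1$. By \eqref{half waves}, in the coordinates $(w_+,w_-)$ the elements of $X(\tau,\delta)$ are the vectors $(\phi,0)$ if $\tau\ge0$, and the vectors $(0,\phi)$ if $\tau<0$, where $\phi\in\operatorname{span}\{\phi_j:|\omega_j-|\tau||\le\delta\}$. For such a vector $v$ we have $\langle Bv,v\rangle=\int_\Omega a|\phi|^2dx$. Thus $m(B)=m(a)$, and the first assertion follows from Theorem \ref{main1}.

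For the second assertion, let $\Omega'\subset\R^{d-1}$ be any nonempty bounded open set, and take
\[
\Omega:=(0,\pi)\times\Omega',\qquad a(x):=1+2\cos x_1 .
\]
An eigenfunction of $\Omega$ with eigenvalue $\omega^2$ is a finite sum $\phi=\sum_j\sin(jx_1)g_j(x')$, where $g_j$ is zero or an eigenfunction of $\Omega'$ with eigenvalue $\omega^2-j^2$. The functions $g_j$ are mutually orthogonal, and $\int_0^\pi\cos x_1\sin^2(jx_1)\,dx_1=0$. Hence $\int_\Omega a|\phi|^2dx=\|\phi\|_{L^2}^2$, that is, $\msp(a)=1$.

The function $a+1$ vanishes at $x_1=\pi$. By density, there are sine polynomials $f_n$, of degree $N_n$ and unit norm in $L^2(0,\pi)$, such that $\|(a+1)f_n\|_{L^2}\to0$. Let $h_n$ be a normalized eigenfunction of $\Omega'$ with eigenvalue $\tau_n^2$, where $\tau_n\ge nN_n^2$. The function $\psi_n(x):=f_n(x_1)h_n(x')$ involves only the frequencies $(\tau_n^2+j^2)^{1/2}$ with $j\le N_n$, and they lie in $[\tau_n,\tau_n+1/n]$.

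Let $v_n$ have coordinates $(w_+,w_-)=(\psi_n,0)$. These unit vectors converge weakly to $0$. Moreover, $\sqrt2\,\partial_tu_n(t)=e^{it\Lambda}\psi_n$ differs from $e^{it\tau_n}\psi_n$ by at most $t/n$ in $L^2$. So Lemma \ref{lem concentration} applies with $b\equiv-1$, and gives $\|S_\lambda(T)\|\ge e^{\lambda T}$ for all $\lambda,T>0$.
\end{proof}

\begin{remark}
The first part of Theorem \ref{main3} holds, with the same proof, for the hinged plate equation $\partial_t^2u+\Delta^2u+2\lambda a\,\partial_tu=0$, provided that $\omega_j$ is replaced by $\omega_j^2$ in the definition of $m(a)$. With the same replacement it holds for the Schr\"odinger equation $\partial_tu=i\Delta u-\lambda au$, where one takes $A=i\Delta$ and $B=a$ on $L^2(\Omega)$. When distinct frequencies are uniformly separated, narrow packets are eigenfunctions and $m(a)=\msp(a)$. This is the case of the string.
\end{remark}

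\subsection{Continuous dampings on smooth domains}\label{sec smooth}
Under (R) no exceptional set is needed, and the case $m(a)=0$ can be analyzed completely. The following statement contains Theorem \ref{main4}.

\begin{theorem}\label{thm smooth}
Assume {\rm (R)}.
\begin{itemize}
\item[\em (i)] $\displaystyle\lim_{\lambda\to0^+}\gamma(\lambda)/\lambda=m(a)=\min\{\mgeo(a),\msp(a)\}$.
\item[\em (ii)] If $\mgeo(a)\le0$, or if $r_j\le0$ for some $j$, then $\gamma(\lambda)\le0$ for all small $\lambda>0$.
\item[\em (iii)] If $\mgeo(a)>0$ and $r_j>0$ for all $j$, then $k_j=1$ for all large $j$. With $k:=\max_jk_j$, we have $\gamma(\lambda)\sim r\lambda^k$ as $\lambda\to0^+$, where $r=m(a)>0$ if $k=1$, and $r=\min\{r_j:k_j=k\}$ if $k\ge3$.
\end{itemize}
\end{theorem}

We first follow each eigenvalue separately.

\begin{lemma}\label{lem eigenvalues}
For each $j$ and all small $\lambda>0$, the operator $A-\lambda B$ has an eigenvalue $iz_j(\lambda)$, with $z_j(\lambda)\to\omega_j$ as $\lambda\to0^+$, such that
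\[
\im z_j(\lambda)=0\quad\hbox{if $r_j=0$},\qquad\im z_j(\lambda)\sim r_j\lambda^{k_j}\quad\hbox{if $r_j\ne0$}.
\]
If $R>0$ is different from all the $\omega_j$ and $\lambda$ is small, then the eigenvalues of $A-\lambda B$ in the disc $\{|\zeta|<R\}$ are the numbers $iz_j(\lambda)$ with $\omega_j<R$, and their complex conjugates.
\end{lemma}

\begin{proof}
A number $iz$ is an eigenvalue of $A-\lambda B$ if and only if $z^2$ is an eigenvalue of $-\Delta+2i\lambda za$. For $(\lambda,z)$ close to $(0,\omega_j)$, this means that
\begin{equation}\label{dispersion}
z^2=E_l(2i\lambda z)
\end{equation}
for some $l$ with $\omega_l=\omega_j$. By the implicit function theorem, \eqref{dispersion} has a unique solution $z_l(\lambda)$ near $\omega_j$. The spectrum of $A-\lambda B$ lies within distance $\lambda\|B\|$ of $\{\pm i\omega_j\}_j$, and it is invariant under conjugation because $a$ is real. This proves the last assertion.

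Write $E_j=E^{\rm ev}+E^{\rm odd}$ as the sum of its even and odd parts, and set $\Phi(z):=z^2-E^{\rm ev}(2i\lambda z)$. For real $\lambda$, the function $\Phi$ is real on the real axis, and $\Phi'(z)\to2\omega_j$ as $(\lambda,z)\to(0,\omega_j)$. Hence, at $z=z_j(\lambda)$,
\[
\big(2\omega_j+o(1)\big)\im z=\frac{\Phi(z)-\Phi(\overline z)}{2i}=\im\Phi(z)=\im E^{\rm odd}(2i\lambda z).
\]
The right-hand side vanishes if $E_j$ is even. Otherwise it is equivalent to $(-1)^{(k_j-1)/2}c_{j,k_j}(2\lambda\omega_j)^{k_j}$, which equals $2\omega_jr_j\lambda^{k_j}$.
\end{proof}

The next lemma allows us to apply Theorem \ref{thm lower}, if necessary after damping finitely many modes artificially.

\begin{lemma}\label{lem high}
We have $\liminf_jc_{j,1}\ge\mgeo(a)$. Moreover, if $K\ge0$, $R>0$ and $\Pi$ is the orthogonal projection onto $X(0,R)$, then
\[
m(B+K\Pi)\ge\min\Big\{\mgeo(a),\ \inf_j\big(c_{j,1}+K\mathbf 1_{\{\omega_j\le R\}}\big)\Big\}.
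\]
\end{lemma}

\begin{proof}
Let $v_n\in X(\tau_n,1/n)$ be unit vectors. Suppose first that $|\tau_n|\to+\infty$, so that $v_n\to0$ weakly. By \eqref{packet} and Theorem \ref{thm propagation}-(i), for every $T>0$,
\[
\liminf_n\langle Bv_n,v_n\rangle=\liminf_n\frac2T\int_0^T\!\!\int_\Omega a|\partial_tu_n|^2dx\,dt\ge\min_{x(\cdot)\in\Rays}\frac1T\int_0^Ta\big(x(t)\big)\,dt .
\]
Letting $T\to+\infty$, we get $\liminf_n\langle Bv_n,v_n\rangle\ge\mgeo(a)$. For the eigenvectors with coordinates $(\phi_n,0)$, this is the first assertion, by \eqref{half waves} and \eqref{cj1}.

Suppose next that $(\tau_n)_n$ is bounded. For large $n$ the interval $[\tau_n-1/n,\tau_n+1/n]$ contains a single point of the spectrum of $-iA$, so $v_n$ is an eigenvector. By \eqref{half waves} and the choice of the basis $(\phi_j)_j$, the number $\langle(B+K\Pi)v_n,v_n\rangle$ is then at least $\inf_j\big(c_{j,1}+K\mathbf 1_{\{\omega_j\le R\}}\big)$.

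To conclude, choose $v_n$ so that $\langle(B+K\Pi)v_n,v_n\rangle\to m(B+K\Pi)$. Along a subsequence, one of the two cases occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
We write $g:=\mgeo(a)$. Fix $T>0$ and a ray $x(\cdot)$, and set $b(t):=a(x(t))$. Let $(v_n)_n$ be a sequence given by Theorem \ref{thm propagation}-(ii) for this ray. Taking $\psi(t,y)=|a(y)-b(t)|^2$, we see that it satisfies the hypothesis of Lemma \ref{lem concentration}. We optimize over the ray and let $T\to+\infty$ to obtain
\begin{equation}\label{upper geo}
\gamma(\lambda)\le\lambda g\qquad\hbox{for all $\lambda>0$}.
\end{equation}
By testing $S_\lambda(t)$ on an eigenvector we also get, for each $j$,
\begin{equation}\label{upper eig}
\gamma(\lambda)\le\im z_j(\lambda)\qquad\hbox{for all small $\lambda>0$}.
\end{equation}
Item (ii) follows from \eqref{upper geo}, \eqref{upper eig} and Lemma \ref{lem eigenvalues}.

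We prove (i). By Lemma \ref{lem eigenvalues}, $\im z_j(\lambda)/\lambda\to c_{j,1}$ for each $j$. We use in turn \eqref{upper geo} and \eqref{upper eig}, Lemma \ref{lem high} with $K=0$, and Theorem \ref{thm lower}:
\[
\limsup_{\lambda\to0^+}\frac{\gamma(\lambda)}{\lambda}\le\min\{g,\msp(a)\}\le m(B)\le\liminf_{\lambda\to0^+}\frac{\gamma(\lambda)}{\lambda}.
\]
Since $m(B)=m(a)$, this is (i).

We prove (iii). The hypothesis $r_j>0$ implies $c_{j,1}\ge0$. By Lemma \ref{lem high}, there is $R>\omega_1$, different from all the $\omega_j$, such that $c_{j,1}\ge g/2$ whenever $\omega_j>R$. In particular $k_j=1$ for these $j$, and $k$ is finite. If $k=1$, the finitely many remaining $c_{j,1}$ are positive. Then $\msp(a)>0$, and we conclude by (i).

Assume now that $k\ge3$. Let $\Pi$ be the orthogonal projection onto $X(0,R)$. Lemma \ref{lem high} gives $m(B+g\Pi)\ge g/2$. By Theorem \ref{thm lower}, there is $M\ge1$ such that, for all small $\lambda$,
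\[
\big\|e^{t(A-\lambda B-\lambda g\Pi)}\big\|\le Me^{-\lambda gt/3}\qquad\hbox{for all $t\ge0$}.
\]
Let $\Pi_\lambda$ be the Riesz projection of $A-\lambda B$ associated with the circle $\{|\zeta|=R\}$. For small $\lambda$ it is well defined, has finite rank and commutes with $S_\lambda(t)$. Moreover $\|\Pi_\lambda-\Pi\|\to0$ as $\lambda\to0^+$. The bounded perturbation theorem for semigroups gives, for small $\lambda$,
\[
\big\|e^{t(A-\lambda B-\lambda g\Pi_\lambda)}\big\|\le M\exp\Big(-\lambda gt\big(\tfrac13-M\|\Pi_\lambda-\Pi\|\big)\Big)\le Me^{-\lambda gt/4}.
\]
The semigroup on the left is $S_\lambda(t)e^{-\lambda gt\Pi_\lambda}$, which coincides with $S_\lambda(t)$ on $\ker\Pi_\lambda$. So $S_\lambda$ decays on $\ker\Pi_\lambda$ at a rate at least $\lambda g/4$.

On the finite-dimensional range of $\Pi_\lambda$, the decay rate of $S_\lambda$ is determined by the eigenvalues. By Lemma \ref{lem eigenvalues}, it equals
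\[
\min_{\omega_j<R}\im z_j(\lambda)\sim\lambda^k\min\{r_j:k_j=k\}.
\]
Since $k\ge3$, this is smaller than $\lambda g/4$ for small $\lambda$. As $X$ is the direct sum of these two closed invariant subspaces, this minimum is $\gamma(\lambda)$.
\end{proof}

We end by showing that the degenerate case in Theorem \ref{thm smooth}-(iii) does occur.

\begin{example}\label{ex cubic}
Let $\Omega=(0,\pi)$, so that $\omega_j=j$ and $\phi_j=\sqrt{2/\pi}\,\sin(jx)$, and let
\[
a(x):=1+3\cos x+2\cos2x+5\cos3x .
\]
Then $\mgeo(a)=1$. The entries $a_{jl}:=\int_0^\pi a\phi_j\phi_l\,dx$ are computed from the identity $\int_0^\pi2\cos(nx)\phi_j\phi_l\,dx=\delta_{|j-l|,n}-\delta_{j+l,n}$, valid for $n\ge1$. We find
\[
a_{11}=0,\qquad a_{jj}=1\ \ (j\ge2),\qquad a_{23}=a_{34}=\tfrac32,\qquad a_{24}=1,\qquad a\phi_1=-\phi_2+\phi_3+\tfrac52\phi_4 .
\]
Thus $\msp(a)=0$, and $k_j=r_j=1$ for $j\ge2$. Since $c_{1,1}=0$, the third order Rayleigh--Schr\"odinger formula reads $c_{1,3}=\int_0^\pi a\psi^2dx$, where
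\[
\psi:=\sum_{l\ge2}\frac{a_{1l}}{l^2-1}\,\phi_l=-\tfrac13\phi_2+\tfrac18\phi_3+\tfrac16\phi_4 .
\]
Hence
\[
c_{1,3}=\tfrac19+\tfrac1{64}+\tfrac1{36}-\tfrac18+\tfrac1{16}-\tfrac19=-\tfrac{11}{576},
\]
so that $k_1=3$ and $r_1=-4c_{1,3}=\frac{11}{144}$. Although \eqref{FZ} fails, this string is exponentially stable for all small $\lambda>0$, with $\gamma(\lambda)\sim\frac{11}{144}\lambda^3$.
\end{example}

\end{document}
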